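\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vto}{\stackrel{v}{\to}}
\newcommand{\half}{\tfrac12}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf A short proof of the Lebesgue approximation\\[3mm]
for $(2,\beta)$-superprocesses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small
\begin{quotation}\noindent
{\bf Abstract:} X.~He proved that, in dimension $d>2/\beta$, the state of a locally finite $(2,\beta)$-superprocess at a fixed time is the limit, a.s.\ and in $L^1$, of normalized Lebesgue measure on the $\eps$-neighborhoods of its support. We derive the full theorem directly from the Laplace functional and the Markov property. The error term that previously required a truncation of the jumps has a fixed sign, and we control it by computing its mean. The proof uses no earlier hitting estimates, includes the case $\beta=1$, and gives a rate of convergence.
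\end{quotation}}

{\footnotesize
\begin{description}
\item{\em MSC subject classification:}\/ 60J68
\item{\em Key words and phrases:}\/ Super-Brownian motion, stable branching, neighborhood measure, void probability, supersolution.
\end{description}}

\section{\large\bf Introduction}

Let $0<\beta\leq1$, and put $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ for $x\in\RR^d$. The $(2,\beta)$-{\em superprocess}, or $(2,\beta)$-{\em process}, is the Markov process $\xi=(\xi_t)$ of finite measures on $\RR^d$ such that, for bounded measurable $f\geq0$,
\begin{equation}\label{laplace}
E_\mu e^{-\xi_tf}=e^{-\mu v_t},\qquad E_\mu\xi_tf=\mu(p_t*f).
\end{equation}
Here $v$ is the unique nonnegative solution of
\begin{equation}\label{mild}
v_0=f,\qquad v_t+\int_s^tp_{t-r}*v_r^{1+\beta}\,dr=p_{t-s}*v_s,\quad 0\leq s\leq t.
\end{equation}
If $f$ is smooth with compact support, then $v$ is a classical solution of $\dot v=\half\Delta v-v^{1+\beta}$. For these basic facts see \cite{D93,LG99}. A $\sigma$-finite initial measure $\mu$ is handled by adding independent processes with finite initial measures, which preserves (\ref{laplace}). We call $\xi$ {\em locally finite under} $P_\mu$ if $\xi_t$ is a.s.\ locally finite for each $t>0$.

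The {\em neighborhood measure} $\nu^\eps$ of a measure $\nu$ is Lebesgue measure restricted to the points at distance less than $\eps$ from ${\rm supp}\,\nu$. The Lebesgue approximation states that, when $d>2/\beta$, the measures $\eps^{2/\beta-d}\xi_t^\eps$ converge to a positive constant multiple of $\xi_t$ as $\eps\to0$. It is due to Tribe \cite{T94} for $\beta=1$ and to He \cite[Theorem 5.2]{H13} for $\beta<1$; see also \cite{H13b}. Kallenberg \cite{K08} obtained the analogue for $\beta=1$, $d=2$. Our purpose is to give a short proof of He's theorem, which appears below as Theorem \ref{main}.

The argument of \cite{H13} follows \cite{K08} in splitting $\xi_t$ into clusters of a small age $h$. Their overlap is estimated through the second moments of $\xi_{t-h}$, which are infinite for $\beta<1$. The large jumps are therefore removed, as in \cite{MV07}. The truncated process has to be coupled with $\xi$, and since it does not scale, its hitting probabilities need a separate analysis. The proof also draws on the Brownian snake estimates of Delmas \cite{De99} and on a limit theorem of Gmira and V\'eron \cite{GV84}.

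Our main observation is that the overlap is nonnegative, so its $L^1$-norm is its mean. This mean is essentially an increment of one decreasing function, the total integral of the hitting function, and it is small because that function converges (Lemma \ref{overlap}). No truncation is then needed. Nor do we need pointwise lower bounds or asymptotics for hitting probabilities. A Gaussian upper bound suffices, and Section 2 obtains it from an explicit supersolution. Section 3 contains three short error estimates, which are added up in Section 4. Clusters enter only in the assertion of the theorem that concerns them.

Several features come from \cite{K08,H13}: conditioning at time $t-h$, interpolating from a sequence of radii by monotonicity, and the final passages to infinite initial measures and to clusters. Lemma \ref{variance} is a version without clusters of the square-root estimate in \cite[Lemma 3.6]{H13}. Treating hitting probabilities by scaling and infinite initial data goes back to Dawson, Iscoe, and Perkins \cite{DIP89}. Self-similar comparison functions are a standard tool for the equation at hand (cf.\ \cite{BPT86,MV10}), and the positivity of the limiting integral in Lemma \ref{mass} is a classical phenomenon (cf.\ \cite{GV84}). Everything we need of this kind is proved below.

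Throughout, $0<\beta\leq1$ and
$$\gamma=d-2/\beta>0.$$
We write $B_x^r$ for the open ball with center $x$ and radius $r$, $\lambda^d$ for Lebesgue measure, $\nu f=\int f\,d\nu$, and $\|\nu\|=\nu1$. Thus $\nu^\eps$ has density $1\{\nu B_x^\eps>0\}$. The natural filtration of $\xi$ is $(\FF_s)$. The relation $\lesssim$ is inequality up to a constant factor, which depends only on $\beta$ and $d$ unless we say otherwise.

\section{\large\bf Hitting bounds and local finiteness}

For a bounded open set $G$, define $U_t^G(x)=-\log P_{\delta_x}\{\xi_tG=0\}$. This function increases with $G$. Let $\varphi\geq0$ be bounded with $\{\varphi>0\}=G$. By (\ref{laplace}), the solutions $v_t$ with initial values $n\varphi$ increase to $U_t^G$ as $n\to\infty$, and
\begin{equation}\label{void}
P_\mu\{\xi_tG=0\}=\exp(-\mu U_t^G).
\end{equation}
For $G=B_0^\eps$ we denote the radial function $U_t^G$ by $u_t^\eps$, and we put $u_t=u_t^1$. Then
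\begin{equation}\label{hit}
P_\mu\{\xi_tB_x^\eps>0\}=1-e^{-(\mu*u_t^\eps)(x)}\leq(\mu*u_t^\eps)(x).
\end{equation}
Monotone convergence in (\ref{mild}) gives
\begin{equation}\label{umild}
u_t+\int_s^tp_{t-r}*u_r^{1+\beta}\,dr=p_{t-s}*u_s,\qquad 0<s\leq t.
\end{equation}
Finally, if $v$ solves the equation in (\ref{mild}), then so does $\eps^{-2/\beta}v_{t/\eps^2}(x/\eps)$, and hence
\begin{equation}\label{scale}
u_t^\eps(x)=\eps^{-2/\beta}u_{t/\eps^2}(x/\eps).
\end{equation}
From now on, $\varphi$ is a fixed smooth, even function with $0\leq\varphi\leq1$ and $\{\varphi>0\}=B_0^1$.

The following is our only pointwise hitting estimate.

\begin{lemma}\label{gauss}
For $0<\eps^2\leq t$, we have $u_t^\eps\lesssim\eps^\gamma p_{4t}$.
\end{lemma}

{\em Proof:} Fix $\theta\in\RR^d$, and define for $t>0$
$$
w_t(x)=(\beta t)^{-1/\beta}e^{y},\qquad\mbox{where}\quad
y=\frac2\beta+|\theta|^2+\frac{|\theta|-\theta\cdot x}{\sqrt t}.
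$$
Differentiation gives
\begin{equation}\label{super}
\dot w-\half\Delta w+w^{1+\beta}=\frac wt\left(\frac{e^{\beta y}}{\beta}-\frac y2\right)>0.
\end{equation}
Let $v$ be the solution with $v_0=n\varphi$. Since $w_\tau\geq(\beta\tau)^{-1/\beta}$ on $B_0^1$, we have $v_0\leq w_\tau$ for all small $\tau>0$. We claim that $g(t,x)=v_t(x)-w_{t+\tau}(x)\leq0$ on $[0,1]\times\RR^d$. Indeed, $v_t\leq n\,p_t*\varphi$ tends to 0 as $|x|\to\infty$, uniformly for $t\leq1$. If the claim failed, $g$ would therefore attain a positive maximum at a point with $t>0$. At that point $\dot g-\half\Delta g\geq0$, whereas (\ref{super}) gives $\dot g-\half\Delta g<w_{t+\tau}^{1+\beta}-v_t^{1+\beta}<0$.

Letting $\tau\to0$ and then $n\to\infty$, we get $u_1\leq w_1$ for every $\theta$. The choice $\theta=x/2$ yields
$$
u_1(x)\lesssim e^{|x|/2-|x|^2/4}\lesssim e^{-|x|^2/8}\lesssim p_4(x).
$$
By (\ref{umild}), it follows that $u_t\leq p_{t-1}*u_1\lesssim p_{t+3}\lesssim p_{4t}$ for $t\geq1$. Now apply (\ref{scale}).
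\qed

Integrating (\ref{umild}) in space produces the normalizing constant.

\begin{lemma}\label{mass}
The limit $c=c_{\beta,d}=\lim_{t\to\infty}\lambda^du_t$ exists in $(0,\infty)$, and
$$
0\leq\eps^{-\gamma}\lambda^du_t^\eps-c\lesssim(\eps^2/t)^{\beta\gamma/2},\qquad 0<\eps^2\leq t.
$$
\end{lemma}

{\em Proof:} For $t\geq1$, put $m(t)=\lambda^du_t$. This is finite by Lemma \ref{gauss}, and it is positive since $E_{\delta_x}\xi_tB_0^1>0$ for all $x$. By (\ref{umild}),
$$
m(s)-m(t)=\int_s^t\lambda^d(u_r^{1+\beta})\,dr,\qquad 1\leq s\leq t,
$$
so $m$ decreases to some $c\geq0$. Lemma \ref{gauss} gives $u_r^\beta\lesssim r^{-\beta d/2}=r^{-1-\beta\gamma/2}$, whence
$$
m(s)-c\lesssim s^{-\beta\gamma/2}\,m(s),\qquad s\geq1.
$$
For large $s$ this forces $c\geq m(s)/2>0$. The stated bound follows because $m(s)\leq m(1)$, and $\eps^{-\gamma}\lambda^du_t^\eps=m(t/\eps^2)$ by (\ref{scale}).
\qed

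In \cite{H13} the constant is defined by the pointwise limit $\eps^{-\gamma}u_t^\eps\to c_{\beta,d}\,p_t$. We do not use that limit, but integrating it under the bound of Lemma \ref{gauss} shows that the two constants agree.

To deal with infinite initial measures, we need one consequence of local finiteness.

\begin{lemma}\label{local}
If $\xi$ is locally finite under $P_\mu$, then $\mu p_t<\infty$ for all $t>0$.
\end{lemma}

{\em Proof:} Let $v_0=\varphi$. Since $\xi_t\varphi<\infty$ a.s., (\ref{laplace}) gives $\mu v_t<\infty$. By (\ref{mild}) we have $v\leq1$, and $F(s)=(p_{t-s}*v_s)(x)$ satisfies $F'(s)=-(p_{t-s}*v_s^{1+\beta})(x)\geq-F(s)$. Hence, as $\varphi$ is even,
$$
e^tv_t(x)\geq(p_t*\varphi)(x)=p_t(x)\int\cosh(x\cdot z/t)\,e^{-|z|^2/2t}\varphi(z)\,dz.
$$
Since $\cosh\geq1$, we conclude that $\mu p_t<\infty$.
\qed

\section{\large\bf Neighborhood measures and fluctuations}

In this section $\mu$ is finite and $f$ is measurable with $0\leq f\leq1$. First we show that, over a short time, the neighborhood measure stays close to its mean.

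\begin{lemma}\label{variance}
For $0<\eps^2\leq h$, we have ${\rm Var}_\mu(\xi_h^\eps f)\lesssim\eps^\gamma h^{d/2}\|\mu\|$.
\end{lemma}

{\em Proof:} Let $A=B_x^\eps$ and $B=B_y^\eps$, and put $a=U_h^A=u_h^\eps(\cdot-x)$ and $b=U_h^B=u_h^\eps(\cdot-y)$. Two events have the same covariance as their complements. Since $U_h^{A\cup B}\geq a\vee b$, formula (\ref{void}) gives
\begin{align*}
{\rm Cov}_\mu\big(1\{\xi_hA>0\},1\{\xi_hB>0\}\big)
&\leq e^{-\mu(a\vee b)}-e^{-\mu(a+b)}\\
&\leq\mu(a\wedge b)\leq\mu\sqrt{ab}.
\end{align*}
Integrating against $f(x)f(y)\,dx\,dy$ and using Lemma \ref{gauss}, we obtain
$$
{\rm Var}_\mu(\xi_h^\eps f)\leq\|\mu\|\left(\lambda^d\sqrt{u_h^\eps}\right)^2
\lesssim\eps^\gamma\|\mu\|\left(\lambda^d\sqrt{p_{4h}}\right)^2.
$$
The last square is a constant multiple of $h^{d/2}$.
\qed

Next we replace the conditional mean of $\xi_t^\eps f$ by a linear functional of $\xi_{t-h}$. This step takes the place of the overlap estimate in \cite{H13}.

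\begin{lemma}\label{overlap}
For $0<\eps^2\leq h\leq t$ and $s=t-h$,
$$
\eps^{-\gamma}E_\mu\Big|\,\xi_s(u_h^\eps*f)-E_\mu[\xi_t^\eps f\,|\,\FF_s]\,\Big|
\lesssim(\eps^2/h)^{\beta\gamma/2}\|\mu\|+\eps^\gamma t^{-d/2}\|\mu\|^2.
$$
\end{lemma}

{\em Proof:} The difference inside the absolute value equals $\lambda^d(fD)$, where
$$
D(x)=(\xi_s*u_h^\eps)(x)-P_\mu[\xi_tB_x^\eps>0\,|\,\FF_s].
$$
By the Markov property and (\ref{hit}) we have $D\geq0$, so it is enough to estimate $E_\mu\lambda^dD$. Using $E_\mu\|\xi_s\|=\|\mu\|$, formula (\ref{hit}) at time $t$, and the inequality $1-e^{-z}\geq z-z^2$ for $z\geq0$, we get
\begin{align*}
E_\mu\lambda^dD
&=\|\mu\|\,\lambda^du_h^\eps-\lambda^d\big(1-e^{-\mu*u_t^\eps}\big)\\
&\leq\|\mu\|\,\big(\lambda^du_h^\eps-\lambda^du_t^\eps\big)+\lambda^d\big((\mu*u_t^\eps)^2\big).
\end{align*}
The first term is $\lesssim\eps^\gamma(\eps^2/h)^{\beta\gamma/2}\|\mu\|$ by Lemma \ref{mass}. The second is $\lesssim\eps^{2\gamma}t^{-d/2}\|\mu\|^2$ by Lemma \ref{gauss}.
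\qed

The variable $\xi_hf$ may have infinite variance, but its mean deviation is determined by its lower tail, which the Laplace functional controls.

\begin{lemma}\label{deviation}
For $0<h\leq1$, we have $E_\mu|\xi_hf-\mu(p_h*f)|\leq2\sqrt h\,(1+\|\mu\|)$.
\end{lemma}

{\em Proof:} Let $v_0=h^{-1/2}f$. By (\ref{mild}) we have $v\leq h^{-1/2}$, and then
$$p_h*v_0-v_h\leq h\cdot h^{-(1+\beta)/2}\leq1.$$
By (\ref{laplace}), the variable $W=h^{-1/2}(\mu(p_h*f)-\xi_hf)$ thus satisfies $E_\mu W=0$ and $E_\mu e^W\leq e^{\|\mu\|}$. Jensen's inequality now gives
$$
E_\mu|W|=2E_\mu W_+\leq2\log E_\mu e^{W_+}\leq2\log\big(1+e^{\|\mu\|}\big)\leq2(1+\|\mu\|),
$$
as required.
\qed

\section{\large\bf Lebesgue approximations}

Adding the three errors, with $h$ a suitable power of $\eps$, gives a quantitative approximation for finite initial measures. Recall that $c=c_{\beta,d}$ is the constant of Lemma \ref{mass}.

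\begin{lemma}\label{rate}
Let $\mu$ be finite, let $t>0$, and put $\delta=\min(1/2,\gamma/d)$. There is a constant $C$, depending only on $\beta$, $d$, $t$, and $\|\mu\|$, such that for every $1$-Lipschitz function $f\colon\RR^d\to[0,1]$,
$$
E_\mu\big|\eps^{-\gamma}\xi_t^\eps f-c\,\xi_tf\big|\leq C\eps^\delta,\qquad 0<\eps\leq t\wedge1.
$$
\end{lemma}

{\em Proof:} In this proof constants may depend on $t$ and $\|\mu\|$. Take $h=\eps^{1+\gamma/d}$, so that $\eps^2\leq h\leq\eps$, and put $s=t-h$. Since $d-\gamma=2/\beta$,
$$
\eps^{-\gamma}h^{d/2}=\eps^{1/\beta}\leq\eps,\qquad(\eps^2/h)^{\beta\gamma/2}=\eps^{\gamma/d}.
$$
Write $X=\eps^{-\gamma}\xi_t^\eps f$ and $k=\eps^{-\gamma}u_h^\eps$. We apply Lemmas \ref{variance}--\ref{deviation} in turn, the first and last conditionally on $\FF_s$, that is, with initial measure $\xi_s$. Since $E_\mu\|\xi_s\|=\|\mu\|$, we get
\begin{align*}
E_\mu\big|X-E_\mu[X|\FF_s]\big|&\lesssim(\eps^{-\gamma}h^{d/2})^{1/2}\leq\eps^{1/2},\\
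E_\mu\big|E_\mu[X|\FF_s]-\xi_s(k*f)\big|&\lesssim\eps^{\gamma/d}+\eps^\gamma,\\
E_\mu\big|c\,\xi_s(p_h*f)-c\,\xi_tf\big|&\lesssim\sqrt h\leq\eps^{1/2}.
\end{align*}
It remains to compare $k*f$ with $c\,p_h*f$. By the Lipschitz property and Lemmas \ref{gauss} and \ref{mass}, we have everywhere
$$
|k*f-c\,p_h*f|\leq|\lambda^dk-c|+\int|z|\,\big(k(z)+c\,p_h(z)\big)\,dz\lesssim\eps^{\gamma/d}+\sqrt h.
$$
Hence $E_\mu|\xi_s(k*f)-c\,\xi_s(p_h*f)|\lesssim\eps^\delta$, and the four bounds add up to the assertion.
\qed

We can now prove the theorem. Vague or weak convergence in $L^1$ means $L^1$-convergence of the integrals of each continuous function that is compactly supported or bounded, respectively. For the last assertion we recall the definition of the clusters (cf.\ \cite[Section 3]{DP91}). Under $P_\mu$, the measure $\xi_t$ is a sum of conditionally independent clusters, rooted at the points of a Poisson process with intensity $(\beta t)^{-1/\beta}\mu$. A cluster rooted at $x$ has law $P_x\{\eta_t\in\cdot\}$, and $P_\mu\{\eta_t\in\cdot\}$ stands for $\int\mu(dx)P_x\{\eta_t\in\cdot\}$.

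\begin{theorem}\label{main}
Let $0<\beta\leq1$ and $d>2/\beta$, and suppose that the $(2,\beta)$-process $\xi$ in $\RR^d$ is locally finite under $P_\mu$. Then for each $t>0$, as $\eps\to0$,
$$
c_{\beta,d}^{-1}\,\eps^{2/\beta-d}\,\xi_t^\eps\vto\xi_t\quad\mbox{a.s.\ and in }L^1(P_\mu).
$$
If $\mu$ is finite, both convergences hold in the weak sense. If $\|\mu\|=1$, the weak statement also holds with the cluster $\eta_t$ in place of $\xi_t$.
\end{theorem}

{\em Proof:} First let $\mu$ be finite. Take $f$ as in Lemma \ref{rate}, and put $\eps_n=n^{-2/\delta}$. The $L^1$-errors are summable along $(\eps_n)$, so $\eps_n^{-\gamma}\xi_t^{\eps_n}f\to c\,\xi_tf$ a.s. Since $\xi_t^\eps f$ is monotone in $\eps$ and $\eps_{n+1}/\eps_n\to1$, the same limit holds as $\eps\to0$. Countably many such $f$ determine weak convergence of finite measures, and so $\eps^{-\gamma}\xi_t^\eps\to c\,\xi_t$ weakly a.s. For any bounded continuous $f$, the variables $\eps^{-\gamma}\xi_t^\eps f$ are dominated by a multiple of $\eps^{-\gamma}\|\xi_t^\eps\|$, which converges in $L^1$ by Lemma \ref{rate}. They are thus uniformly integrable along every sequence $\eps\to0$, and they converge in $L^1$ as well.

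Next let $\mu$ be general. By Lemma \ref{local}, its restrictions to the shells $\{j-1\leq|x|<j\}$ are finite. Realize $\xi$ as a sum of independent processes started from these restrictions. For a given $n$, write $\xi=\xi'+\xi''$, where $\xi'$ is the sum of the first $n$ terms. The initial measure $\mu''$ of $\xi''$ satisfies $\rho_n=\mu''p_{8t}\to0$ as $n\to\infty$, again by Lemma \ref{local}.

Fix $r>1$, put $B=B_0^r$, and allow constants to depend on $r$ and $t$. For $|x|\leq r$ and all $z$, we have $p_t(x-z)\lesssim p_{4t}(x-z)\lesssim p_{8t}(z)$. Hence (\ref{laplace}), (\ref{hit}), and Lemma \ref{gauss} give
$$
E\,\xi_t''B\lesssim\rho_n,\qquad P\{\xi_t''B_x^\eps>0\}\lesssim\eps^\gamma\rho_n\quad(|x|\leq r,\ \eps^2\leq t).
$$
We use the second bound twice, covering $B$ by finitely many balls of radius $\sqrt t$ and integrating over $B$, to get
$$
P\{\xi_t''B>0\}\lesssim\rho_n,\qquad\eps^{-\gamma}E\,(\xi_t'')^\eps B\lesssim\rho_n\quad(\eps^2\leq t).
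$$
On the event $\{\xi_t''B=0\}$, we have $\xi_t=\xi_t'$ and $\xi_t^\eps=(\xi_t')^\eps$ in $B_0^{r-1}$ for all $\eps\leq1$. By the finite case, $\eps^{-\gamma}\xi_t^\eps f\to c\,\xi_tf$ for all continuous $f$ supported in $B_0^{r-1}$, outside an event of probability $\lesssim\rho_n$. Moreover, $0\leq\xi_t^\eps-(\xi_t')^\eps\leq(\xi_t'')^\eps$, and so for such $f$ the finite case also gives
$$
\limsup_{\eps\to0}E\big|\eps^{-\gamma}\xi_t^\eps f-c\,\xi_tf\big|\lesssim\rho_n\sup|f|.
$$
Letting $n\to\infty$ and then $r\to\infty$, we obtain vague convergence a.s.\ and in $L^1$.

Finally let $\|\mu\|=1$. The number $N$ of clusters in $\xi_t$ is Poisson with mean $(\beta t)^{-1/\beta}$, and $P_\mu\{\eta_t\in\cdot\}$ is the conditional law of $\xi_t$ given $N=1$. Conditioning on an event of positive probability preserves both a.s.\ convergence and $L^1$-convergence, so the assertion for $\eta_t$ follows from the finite case.
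\qed

\end{document}
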